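\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
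\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Optimal bounds for automorphism groups of log pairs]
{Optimal bounds and deformation invariance for the dimension of automorphism groups of log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu proved that a connected algebraic group $G$ of automorphisms of an $n$-dimensional log smooth pair $(X,D)$ with $K_X+D$ pseudo-effective is semi-abelian, of dimension at most $\min\{n-\bar\kappa,n\}$.
For every $\bar\kappa\ge 0$, we determine exactly which non-trivial groups occur when the irregularity, the logarithmic irregularity $\bar q$ and the vanishing or non-vanishing of $\bar p_g$ are also prescribed.
We extend Iitaka's inequality for surfaces to all dimensions in two sharp forms.
The inequality $\dim G\le\bar q$, stated by Hu for all surfaces with $\bar\kappa=0$, turns out to fail in every dimension $n\ge2$.
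Finally, we prove that the dimension of the automorphism group of a good minimal model is a deformation invariant.
\end{abstract}

\subjclass[2020]{14J50, 14L30, 14E30, 14D07}
\keywords{automorphism group, semi-abelian variety, logarithmic irregularity, minimal model, deformation}

\maketitle

\section{Introduction}

\noindent
All varieties are defined over $\bC$.
Let $V$ be a smooth quasi-projective variety of dimension $n$, with a log smooth projective completion $(P,B)$.
We put $\Omega^i_{\log}(V)\coloneqq H^0(P,\Omega_P^i(\log B))$ and
\begin{align*}
\bar q(V)&\coloneqq\dim\Omega^1_{\log}(V), & \bar p_g(V)&\coloneqq\dim\Omega^n_{\log}(V),\\
q(V)&\coloneqq h^0(P,\Omega^1_P), & \bar\kappa(V)&\coloneqq\kappa(P,K_P+B).
\end{align*}
None of these depends on the completion (cf.~\cite[\S11]{Iitaka82}).

In a pair denoted by $(X,D)$, the variety $X$ is normal and projective, and $D$ is a reduced divisor, possibly zero.
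Our terminology for singularities of pairs is that of \cite{KM98}.
The invariants of a log canonical (lc) pair $(X,D)$ are by definition those of $V\coloneqq X_{\rm reg}\setminus D$.
Thus $\bar\kappa(V)=\kappa(X,K_X+D)$, and $q(V)=h^1(X,\cO_X)$ if the pair is dlt.
A semi-abelian variety $G$ is an extension of an abelian variety $A_G$ by a torus $T_G$. We always write
\[
g\coloneqq\dim G,\qquad t\coloneqq\dim T_G,\qquad a\coloneqq\dim A_G .
\]

Suppose that $(X,D)$ is lc, that $K_X+D$ is pseudo-effective, and that $G$ is a connected algebraic subgroup of $\Aut(X,D)$.
Hu \cite[Theorem 1.1, Lemmas 2.1 and 2.2]{Hu18} showed that $G$ is semi-abelian with $g\le\min\{n-\bar\kappa(V),n\}$.
Using \cite{BZ15}, he also described the case $g=n$.
The Nishi--Matsumura theorem \cite{Matsumura63} gives $a\le q(V)$.
For surfaces with $\bar\kappa=0$ and $\bar p_g=1$ there is Iitaka's inequality $g\le\bar q(V)$; see \cite[Theorem 5]{Iitaka79} and \cite[Theorem 3.6]{Hu18}.
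Our first theorem finds the remaining restrictions and proves a converse.

\begin{thm}\label{ThmA}
Let $G$ be a non-trivial semi-abelian variety, and let $n,k,q,\bar q,p$ be non-negative integers. Consider the following conditions.
\begin{enumerate}[{\em (a)}]
\item $a\le q\le\bar q$ and $g\le n-k$.
\item If $g=n$, then $\bar q=n$.
\item If $g=n-1$, then $\max\{q-a,\ \bar q-g\}\le p\le\bar q-a$.
\item If $k=0$, then $p\le1$ and $\max\{\bar q,\ q+t\}\le n-1+p$.
\end{enumerate}
These conditions are necessary and sufficient in the following sense.
\begin{enumerate}[{\em (1)}]
\item If $G\le\Aut(X,D)$ for an $n$-dimensional lc pair with
\[
\bar\kappa(V)=k,\qquad q(V)=q,\qquad\bar q(V)=\bar q,\qquad\bar p_g(V)=p,
\]
then {\em (a)--(d)} hold.
\item If {\em (a)--(d)} hold, then there is a log smooth pair as in {\em (1)}, with one proviso: when $k\ge1$, $g\le n-2$ and $p\ge1$, we only assert $\bar p_g(V)\ge p$.
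\item The pair in {\em (2)} can be chosen with $\Aut^0(X,D)=G$, unless $k=0$, $\bar q=n$ and $G$ is an abelian variety of dimension $n-1$. In that case $\dim\Aut^0(X,D)=n$ for every choice.
\end{enumerate}
\end{thm}

Conditions (a), (b) and the bound on $\bar q$ in (d) come from the work just quoted and from \cite{Kawamata81}.
The theorem classifies the non-trivial groups for given $n,\bar\kappa,q,\bar q$ and $\min\{\bar p_g,1\}$.
It also accounts for the exact value of $\bar p_g$ when $\bar\kappa=0$ or $g\ge n-1$. We do not determine the possible positive values of $\bar p_g$ in the other cases.
In particular, for $0<\bar\kappa<n$ the bound $n-\bar\kappa$ is attained for all $q\le\bar q$. For $\bar\kappa=0$ the optimal bound is as follows.

\begin{cor}\label{CorA}
Fix $n\ge2$, $p\in\{0,1\}$ and $0\le\bar q\le n-1+p$. Among $n$-dimensional lc pairs with $\bar\kappa(V)=0$, $\bar q(V)=\bar q$ and $\bar p_g(V)=p$, we have
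\[
\max\dim\Aut^0(X,D)=
\begin{cases}
n&\text{if }\bar q=n,\\
n-2&\text{if }(\bar q,p)=(0,1),\\
n-1&\text{otherwise.}
\end{cases}
\]
\end{cor}

So Iitaka's inequality does not extend verbatim to $n\ge3$. It does have two extensions that hold in every dimension and every Kodaira dimension. We denote the Picard number by $\rho$.

\begin{thm}\label{ThmB}
Let $(X,D)$ be an lc pair of dimension $n$ with $K_X+D$ pseudo-effective, and let $G\le\Aut(X,D)$ be a connected algebraic group.
\begin{enumerate}[{\em (1)}]
\item We have $\binom gi\,\bar p_g(V)\le\dim\Omega_{\log}^{n-i}(V)$ for $0\le i\le g$.
\item If $(X,D)$ is dlt and $t\ge1$, then $D$ has at least $t+1$ irreducible components. If $(X,D)$ is $\bQ$-factorial and dlt, then
\[
\dim G\le\bar q(V)+\rho(X)-1 .
\]
For every $t\ge1$ both bounds are attained by a log smooth pair with $K_X+D\sim0$.
\item For every $n\ge2$ there is a log smooth example with $\bar\kappa(V)=0$ and $G=\bG_m^{n-1}$, in which $V$ is affine and has the rational cohomology of a point.
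\end{enumerate}
\end{thm}

\begin{rmk}
Theorem 1.2 of \cite{Hu18} asserts that $g\le\bar q(V)$ for all surfaces with $\bar\kappa=0$, and that $g\le q(X)$ if also $\bar p_g=0$.
The case $n=2$ of (3) contradicts both assertions.
(That surface is a $\bQ$-homology plane of Kodaira dimension zero, a class going back to Fujita \cite{Fujita82}.)
The gap is in \cite[Lemma 3.3]{Hu18}: blowing up a boundary point, without adding the exceptional curve to the boundary, can lower $\bar q$.
The results of \cite{Hu18} that we use are not affected.
By Theorem~\ref{ThmA}, the correct statement for surfaces with $\bar\kappa\ge0$ is that $g\le\bar q(V)$ unless $G=\bG_m$ and $\bar q(V)=\bar p_g(V)=0$.
\end{rmk}

Our last theorem refines $n-\bar\kappa$ to a bound that is exact for minimal pairs and is constant in families.
By a \emph{good minimal model} of a log smooth pair $(X,D)$ we mean a $(K_X+D)$-negative birational contraction onto a dlt pair $(X',D')$ with $K_{X'}+D'$ semi-ample.
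When one exists, put
\[
\gamma(X,D)\coloneqq\dim\Aut^0(X',D').
\]
The Lie algebra of $\Aut^0(X',D')$ consists of the vector fields on $X'_{\rm reg}$ tangent to $D'$, and minimal models are isomorphic in codimension one \cite[Theorem 3.52]{KM98}. So $\gamma$ is well defined.
Vector fields push forward under birational contractions, hence
\[
\dim\Aut^0(X,D)\le\gamma(X,D)\le n-\bar\kappa(V).
\]

\begin{thm}\label{ThmC}
Let $\pi\colon\cX\to S$ be a projective morphism with connected fibres from a normal variety onto a smooth curve. Let $\cD$ be a reduced divisor on $\cX$, and denote the fibres by $(X_s,D_s)$.
\begin{enumerate}[{\em (1)}]
\item Let $0\in S$. Assume that $\cX$ is $\bQ$-factorial, $X_0$ is integral, $(\cX,\cD+X_0)$ is dlt, and $K_\cX+\cD$ is $\pi$-semi-ample. Then $\dim\Aut^0(X_s,D_s)$ is constant near $0$.
\item Assume that $(\cX,\cD)$ is log smooth over $S$ and that one fibre has a good minimal model. Then $\gamma(X_s,D_s)$ is defined for all $s\in S$ and does not depend on $s$.
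\end{enumerate}
\end{thm}

\begin{rmk}
For log smooth fibres with $K_{X_s}+D_s\sim0$, vector fields are logarithmic $(n-1)$-forms, as observed for surfaces in \cite[Lemma 3.10]{Hu18}. In that case (1) follows from Deligne's Hodge theory \cite{Deligne}. This observation is also our starting point for Theorem~\ref{ThmB}(1).

In (1), one cannot replace semi-ample by pseudo-effective: take $\bP^2$ with a conic and a transversal line, and blow up an interior point moving through the $\bG_m$-fixed point.
Nor can one allow lc fibres: a smooth cubic surface with a smooth hyperplane section degenerates to the cone over that section.

The preprints \cite{OAI26a,OAI26b} announce the existence of good minimal models for all lc pairs with pseudo-effective log canonical divisor. Granting this, Theorems~\ref{ThmA} and \ref{ThmC}(2) cover all pseudo-effective cases. Our proofs do not use these preprints.
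\end{rmk}

\section{Proof of Theorem \ref{ThmA}}

\subsection{Preliminaries}

We use the following standard facts freely.
Logarithmic forms are closed, $\Omega^i_{\log}(V)=F^iH^i(V,\bC)$, and $b_1(V)=q(V)+\bar q(V)$ \cite{Deligne}. In particular, connected groups act trivially on $\Omega^i_{\log}(V)$.
Logarithmic forms and pluricanonical forms are unchanged by proper birational morphisms and by removing closed subsets of codimension at least two. Finite \'etale covers preserve $\bar\kappa$ \cite[\S11]{Iitaka82}.
If $(X,D)$ is log smooth and the $D_i$ are the components of $D$, then by \cite[Lemma 3.2]{Hu18}
\begin{equation}\label{eq_q}
\bar q(V)-q(V)=\dim\Ker\Big(\bigoplus\bQ D_i\to\NS(X)_\bQ\Big).
\end{equation}

A faithful action of a semi-abelian variety is generically free \cite[Lemma 2.2 and the remark after it]{Hu18}.
A smooth quasi-projective variety with an action of a connected algebraic group has an equivariant log smooth projective completion, by \cite[Theorem 2]{Brion10} and equivariant resolution \cite[Chapter 3]{Kollar07}.

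The next lemma is a variant of the argument for almost homogeneous varieties in \cite{BZ15,Hu18}.

\begin{lemma}\label{lem_place}
Let $(X,D)$ be lc with $K_X+D$ pseudo-effective, and let $H\le\Aut(X,D)$ be a connected algebraic group. Let $E$ be an $H$-stable prime divisor on a normal equivariant birational model of $X$. If $\ord_E$ is trivial on $\bC(X)^H$, then $E$ has discrepancy $-1$ with respect to $(X,D)$.
\end{lemma}

\begin{proof}
Choose an equivariant log resolution $\mu\colon\widetilde X\to X$ on which $E$ appears and on which the rational quotient by $H$ is a morphism.
Write $K_{\widetilde X}+\Delta=\mu^*(K_X+D)$.
A very general fibre $F$ of the quotient is smooth, has a dense orbit isomorphic to $H$, and meets $E$. Moreover $K_F+\Delta|_F$ is pseudo-effective.

Let $\partial F$ be the sum of the $H$-stable prime divisors of $F$.
Since $\Delta$ is $H$-stable with coefficients at most $1$, we have $\Delta|_F\le\partial F$.
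The wedge product $\xi$ of a basis of $\Lie H$ is a non-zero section of $-K_F$ vanishing on $\partial F$. Therefore
\[
-(K_F+\Delta|_F)\sim\operatorname{div}(\xi)-\Delta|_F\ge\partial F-\Delta|_F\ge0 .
\]
Pseudo-effectivity forces $\Delta|_F=\partial F$. So $E$ has coefficient $1$ in $\Delta$.
\end{proof}

\begin{lemma}\label{lem_contract}
Let $(X,D)$ be log smooth with $K_X+D$ pseudo-effective, and let $H\le\Aut(X,D)$ be a connected algebraic group. Let $\xi_1,\dots,\xi_h$ be a basis of $\Lie H$. Then contraction with $\xi=\xi_1\wedge\dots\wedge\xi_h$ is an isomorphism
\[
\Omega^n_{\log}(V)\xrightarrow{\ \sim\ }\{\eta\in\Omega^{n-h}_{\log}(V):\iota_{\xi_i}\eta=0\text{ for all }i\}.
\]
\end{lemma}

\begin{proof}
The map is injective because $\xi\ne0$. Let $\eta$ belong to the target.
By the Nishi--Matsumura theorem, there are holomorphic $1$-forms $\alpha_i$ on $X$ that vanish on $\Lie T_H$ and induce a basis of $(\Lie A_H)^*$.
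Choose rational $T_H$-eigenfunctions $u_j$ whose weights form a basis of the character group, and put
\[
\beta\coloneqq\bigwedge_i\alpha_i\wedge\bigwedge_j d\log u_j,\qquad\omega\coloneqq\beta\wedge\eta .
\]
Then $\iota_\xi\beta$ is the determinant of a block triangular matrix with constant invertible diagonal blocks. So $\iota_\xi\omega=c\eta$ with $c\in\bC^*$.

The form $\beta$ has at most logarithmic poles at the generic point of every prime divisor. Hence $\omega$ has at most simple poles along $D$. It remains to show that $\omega$ is regular along every prime divisor $E\not\subset D$.

If $E$ is not $H$-stable, it meets the open set where $H$ acts freely. There $\iota_\xi$ embeds $\Omega^n_X$ as a subbundle of $\Omega_X^{n-h}$, so $\omega$ is regular along $E$.

If $E$ is $H$-stable, then $\ord_E$ is non-trivial on $\bC(X)^H$ by Lemma~\ref{lem_place}.
The residue field of the restricted valuation has transcendence degree at least $n-1-h$.
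So we can choose $z,y_2,\dots,y_{n-h}\in\bC(X)^H$ such that $\ord_Ez>0$ and the $y_i$ restrict to algebraically independent functions on $E$.
The form $\theta=d\log z\wedge dy_2\wedge\dots\wedge dy_{n-h}$ has non-zero residue along $E$.
The rational $(n-h)$-forms killed by all $\xi_i$ form a line over $\bC(X)$, so $\eta=\phi\theta$ with $\phi\in\bC(X)$.
Since $\eta$ is regular along $E$, we have $\ord_E\phi\ge1$. Thus $\omega=\phi\,\beta\wedge\theta$ is regular along $E$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem \ref{ThmA}(1)]
Replace $(X,D)$ by an equivariant log smooth completion of $V$. Condition (a) was recalled in the introduction.

If $g=n$, then $V$ has an open orbit isomorphic to $G$. By Lemma~\ref{lem_place}, its complement in $V$ contains no divisor. So $\bar q=\bar q(G)=n$, which is (b).

Let $g=n-1$. Contraction gives a linear map $\Omega^1_{\log}(V)\to(\Lie G)^*$, whose kernel has dimension $p$ by Lemma~\ref{lem_contract}.
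Its restriction to $H^0(X,\Omega^1_X)$ has rank $a$ by the Nishi--Matsumura theorem.
Hence $p\ge q-a$ and $a\le\bar q-p\le g$. This is (c).

Let $k=0$, so that $p\le1$. The quasi-Albanese morphism of $V$ is dominant by \cite[Theorem 28]{Kawamata81} (see also \cite{Fujino24}).
Thus $\bar q\le n$, and if equality holds, pulling back an invariant volume form gives $p=1$.
The morphism $X\to\Alb(X)$ is surjective too, and it is $T_G$-invariant. So $q+t\le n$.
If equality holds, the pullback of a volume form on $\Alb(X)$ is a non-zero $(n-t)$-form killed by $\Lie T_G$. Lemma~\ref{lem_contract} with $H=T_G$ then gives $p=1$. This proves (d).
\end{proof}

\subsection{Construction of examples}

The first construction is an affine modification in the sense of \cite{KZ99}. Brion's example in \cite[\S1]{Hu18} is the case where $Y=\bG_m$ and $Z$ is a point.

\begin{lemma}\label{lem_modif}
Let $Z\ne0$ be a smooth divisor on a smooth quasi-projective variety $Y$. Blow up $Z\times\{0\}$ in $Y\times\bA^1$, and remove the strict transform of $Y\times\{0\}$. The resulting variety $Y'$ has the same $\bar\kappa$, $\bar p_g$, $q$ and $\bar q$ as $Y$.
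\end{lemma}

\begin{proof}
Choose a log smooth completion $(P,B)$ of $Y$ such that $\overline Z$ is smooth and $B+\overline Z$ has simple normal crossings.
Let $P'$ be the blowup of $P\times\bP^1$ along $\overline Z\times\{0\}$, and let $B'$ be the strict transform of $B\times\bP^1+P\times\{0,\infty\}$.
Then $(P',B')$ is a log smooth completion of $Y'$, and $K_{P'}+B'$ is the pullback of $K_P+B$. This settles $\bar\kappa$, $\bar p_g$ and $q$.

Let $x$ be the coordinate on $\bA^1$. A logarithmic $1$-form on the open set $Y\times\bG_m\subset Y'$ is of the form $\eta+c\,dx/x$, with $\eta\in\Omega^1_{\log}(Y)$ and $c\in\bC$. It is regular along the exceptional divisor only if $c=0$. Hence $\bar q(Y')=\bar q(Y)$.
\end{proof}

The exceptional divisor in $Y'$ is again smooth, so the construction can be repeated.
If $\sigma$ is a local equation of $Z$, then after $j$ steps we obtain a variety that is given locally over $Y$ by $x_0x_1\cdots x_j=\sigma$.
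It carries a faithful action of $\bG_m^j$ over $Y$, which is free over $Y\setminus Z$.

We combine this with the classical device, familiar from bielliptic surfaces, of twisting an involution by a torsion element.

\begin{prop}\label{prop_construct}
Let $G$ be a non-trivial semi-abelian variety and $0\le j\le t$. Let $\widetilde Y\to Y$ be a finite morphism of degree $1$ or $2$ between smooth quasi-projective varieties of positive dimension. Then $G$ acts faithfully on a smooth quasi-projective variety $V$ of dimension $\dim Y+g$ with
\[
\bar\kappa(V)=\bar\kappa(\widetilde Y),\quad\bar p_g(V)=\bar p_g(Y),\quad q(V)=q(Y)+a,\quad\bar q(V)=\bar q(Y)+g-j .
\]
\end{prop}

\begin{proof}
Let $Z\subset Y$ be a general hyperplane section. Apply Lemma~\ref{lem_modif} $j$ times and take the product with $\bG_m^{t-j}$.
This gives a smooth $T_G$-variety $W$, flat over $Y$.
Put $M\coloneqq G\times^{T_G}W$, a bundle over $A_G$ with fibre $W$.
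An equivariant log smooth completion $\overline W$ of $W$ gives such a completion $G\times^{T_G}\overline W$ of $M$.

The logarithmic pluricanonical forms on $W$ are products of those on $Y$ with powers of the invariant volume form of $T_G$. So they are $T_G$-invariant.
The direct images on $A_G$ of the logarithmic pluricanonical bundles of $M$ are therefore trivial, and $M$ has the same logarithmic plurigenera as $Y$.
The principal bundle $G\to A_G$ is topologically trivial. Computing $b_1$ of $M$ and of its completion, we get
\[
q(M)=q(Y)+a,\qquad\bar q(M)=\bar q(W)+a=\bar q(Y)+g-j .
\]
If the degree is $1$, take $V=M$.

Otherwise, $\widetilde M\coloneqq M\times_Y\widetilde Y$ is the result of the same construction applied to $\widetilde Y$ and the smooth preimage $\widetilde Z$ of $Z$.
Its covering involution $\tau$ commutes with $G$. Choose $\varepsilon\in G$ of order two.
A fixed point of $\varepsilon\tau$ lies over the ramification divisor of $\widetilde Y$. It is then fixed by $\tau$, hence by $\varepsilon$, and so it also lies over $\widetilde Z$.
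By flatness, the fixed locus $\Phi$ of $\varepsilon\tau$ has codimension at least two.

Put $V\coloneqq(\widetilde M\setminus\Phi)/\langle\varepsilon\tau\rangle$.
Then $G$ acts faithfully on $V$, and $\bar\kappa(V)=\bar\kappa(\widetilde M)=\bar\kappa(\widetilde Y)$.
Since $\varepsilon$ acts trivially on cohomology,
\[
\Omega^i_{\log}(V)=\Omega^i_{\log}(\widetilde M)^{\varepsilon\tau}=\Omega^i_{\log}(\widetilde M)^{\tau}=\Omega^i_{\log}(M),
\]
and likewise $b_1(V)=b_1(M)$. So $V$ and $M$ have the same $\bar p_g$, $\bar q$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2)]
It is enough to construct $V$. Put $m\coloneqq n-g\ge k$ and $b\coloneqq q-a$.
If $m=0$, the conditions force $(k,q,\bar q,p)=(0,a,n,1)$, and we take $V=G$.

For $m=1$ put $e\coloneqq p$, and for $m\ge2$ put $e\coloneqq\max\{b,\bar q-g\}$.
By (a) and (c), we have $e\ge b$, and $j\coloneqq e+g-\bar q$ satisfies $0\le j\le t$.
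By Proposition~\ref{prop_construct}, it suffices to find $\widetilde Y\to Y$ with
\[
\dim Y=m,\quad q(Y)=b,\quad\bar q(Y)=e,\quad\bar\kappa(\widetilde Y)=k,
\]
and with the required value of $\bar p_g(Y)$. Let $C$ be a smooth curve with $q(C)=b$ and $\bar q(C)=e$.

\textsc{Case 1:} $m=1$. Take $Y=C$. If $k=1$, let $\widetilde Y$ be a double cover of genus at least two. If $k=0$ and $p=1$, then $C$ is elliptic or $\bG_m$, and we take $\widetilde Y=C$. If $k=p=0$, then $C=\bP^1$, and we take an elliptic double cover.

\textsc{Case 2:} $m\ge2$ and $k=0$. Condition (d) gives $e\le m-1+p$.
Let $Q$ be a semi-abelian variety of dimension $e$ with $\dim A_Q=b$, and put $d\coloneqq m-e$.
If $p=0$, then $d\ge1$. Take $Y=Q\times\bP^d$, and obtain $\widetilde Y$ from the double cover of $\bP^d$ branched along a smooth hypersurface of degree $2d+2$.
If $p=1$, take $\widetilde Y=Y$, where
\begin{itemize}
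\item $Y=Q$ if $d=0$;
\item $Y$ is obtained from $Q$ by Lemma~\ref{lem_modif} if $d=1$ (here $\dim Q\ge1$);
\item $Y$ is the product of $Q$ and a smooth hypersurface of degree $d+2$ in $\bP^{d+1}$ if $d\ge2$.
\end{itemize}

\textsc{Case 3:} $m\ge2$ and $k\ge1$. On $\overline C\times(\bP^1)^{m-1}$, let $N$ be the external tensor product of a line bundle of large degree on $\overline C$, of $k-1$ copies of $\cO(3)$, and of $m-k$ copies of $\cO(2)$.
Form the double cover branched along a general member of $|2N|$, and let $Y_1$ be its part over $Y_0\coloneqq C\times(\bP^1)^{m-1}$.
The ramification formula gives $\bar\kappa(Y_1)=k$ and $\bar p_g(Y_1)\ge p$. Kodaira vanishing gives $q(Y_1)=b$.
The boundary of $Y_1$ consists of smooth connected fibres over $\overline C\setminus C$, so $\bar q(Y_1)=e$ by \eqref{eq_q}.
Take $\widetilde Y=Y_1$, with $Y=Y_0$ if $p=0$ and $Y=Y_1$ if $p\ge1$.
\end{proof}

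\begin{proof}[Proof of Theorem \ref{ThmA}(3)]
We use Blanchard's lemma: connected automorphism groups descend along proper birational morphisms onto normal varieties \cite[Proposition 4.2.1]{BSU13}.
Start with a pair as in (2), and put $G'\coloneqq\Aut^0(X,D)$.

Suppose that $g\le n-2$. Choose $x\in V$ with trivial $G'$-stabilizer, and put $O\coloneqq\overline{G\cdot x}$.
Take a $G$-equivariant principalization $\mu\colon\widetilde X\to X$ of the ideal of $O$, which is an isomorphism outside $O$, such that $(\widetilde X,\mu^{-1}D)$ is log smooth.
The invariants do not change. Since $O$ is the locus over which $\mu$ is not an isomorphism, $\Aut^0(\widetilde X,\mu^{-1}D)$ is a subgroup of $G'$ preserving $O$. It has dimension at most $g$, so it equals $G$.

Suppose that $g\ge n-1$ and $G'\ne G$. Then $g=n-1$ and $\dim G'=n$, so $k=0$ and $\bar q=n$.
We may take $V=G\times C$, with $C$ elliptic or $\bG_m$, and $X=\overline G\times\overline C$. Then $G'=G\times C$.
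If $t\ge1$, choose a boundary component $B$ of $\overline G$ and a point $c\in C$. Blow up $B\times\{c\}$ and add the exceptional divisor to the boundary. The new pair has connected automorphism group $G$.

Finally, consider any log smooth pair in the exceptional case.
Stabilizers are affine \cite[Proposition 2.1.6]{BSU13}, so all $G$-orbits are closed of dimension $n-1$.
Hence the rational quotient is a morphism onto a curve, and each fibre is supported on one orbit.
The wedge product of a basis of $\Omega^1_{\log}(V)$ is a $G$-invariant section of $K_X+D$, non-zero because the quasi-Albanese morphism is dominant.
Its zero divisor is a non-negative rational combination of fibres, so it vanishes because $k=0$.
Thus $\Omega^1_X(\log D)$ is trivial and $\dim G'=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorA}]
The upper bounds follow from (a)--(c). They are attained by Theorem~\ref{ThmA}(2) with $G$ a torus and $q=0$, except when $(n,\bar q,p)=(2,0,1)$, where we take a $K3$ surface.
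\end{proof}

\section{Proof of Theorem \ref{ThmB}}

The \emph{strata} of a dlt pair $(X,D)$ are $X$ and the connected components of intersections of components of $D$.
The proper strata are the lc centres, and $(X,D)$ is log smooth at their generic points.
All strata are normal and carry dlt pair structures by adjunction \cite[Theorems 4.16 and 4.19]{Kollar13}. In particular, they have rational singularities.

For log Calabi--Yau pairs, the bound of $t$ by the codimension of a minimal lc centre appears in \cite{Roesler26}. We need to keep track of the weights at the fixed strata.

\begin{lemma}\label{lem_source}
Let $(X,D)$ be dlt with $K_X+D$ pseudo-effective, and let $T\le\Aut(X,D)$ be a non-trivial torus. For every primitive cocharacter $v$ outside a finite union of hyperplanes, there is a stratum $Z_v$ with the following properties. It is fixed pointwise by $T$, and the components of $D$ through its generic point have local equations $x_1,\dots,x_e$ that are eigenfunctions, with weights $\chi_i$ satisfying $\langle\chi_i,v\rangle>0$.
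\end{lemma}

\begin{proof}
The variety $X$ is equivariantly birational to a product $Y\times T$.
The toric divisor associated with $v$ thus gives a $T$-stable prime divisor $E_v$ on a model of $X$, with $\ord_{E_v}(u)=\langle\chi,v\rangle$ for every rational eigenfunction $u$ of weight $\chi$.
By Lemma~\ref{lem_place}, its centre $Z_v$ is a stratum.

Choose a $T$-stable affine open set $U$ meeting $Z_v$ \cite{Sumihiro74}.
A non-zero regular eigenfunction on $U$ of weight $\chi$ satisfies $\langle\chi,v\rangle\ge0$, with strict inequality exactly when it vanishes on $Z_v$.
Hence $v(\bG_m)$ acts trivially on $Z_v$.
There are finitely many strata. After excluding one hyperplane for each stratum on which $T$ acts non-trivially, we find that $T$ fixes $Z_v$ pointwise.
Finally, the ideal in $\cO(U)$ of each component of $D$ is generated by eigenfunctions, and one of them generates it at the generic point of $Z_v$.
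\end{proof}

The associated graded ring of $\cO_{X,Z_v}$ is $\bC(Z_v)[x_1,\dots,x_e]$, and $T$ acts trivially on the coefficients. Taking initial forms, we see that
\begin{equation}\label{eq_weights}
\text{every non-zero eigenfunction in $\cO_{X,Z_v}$ has weight in }\textstyle\sum_i\bZ_{\ge0}\,\chi_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmB}]
(1) We may assume that $(X,D)$ is log smooth. Let $\Theta_X(-\log D)$ be the logarithmic tangent sheaf.
By generic freeness, $\Lie G\otimes\cO_X\to\Theta_X(-\log D)$ is injective. Taking $i$-th exterior powers and twisting by $K_X+D$ gives an injection
\[
\textstyle\bigwedge^i\Lie G\otimes\cO_X(K_X+D)\hookrightarrow\Omega_X^{n-i}(\log D).
\]
Now take global sections.

(2) Let $D_1,\dots,D_r$ be the components of $D$, and assume $t\ge1$. Choose $v$ so that Lemma~\ref{lem_source} applies to $T_G$ for both $v$ and $-v$.
Every rational eigenfunction is a quotient of regular eigenfunctions on $U$, and the action is faithful. So by \eqref{eq_weights} the $\chi_i$ generate the character group, and $t\le e\le r$.

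Suppose that $r=t$. Then every $D_i$ contains $Z_v$, and the $\chi_i$ form a basis.
Let $u\in\cO_{X,Z_v}$ be a non-zero eigenfunction.
The function $u\prod_ix_i^{-\ord_{D_i}u}$ is regular at $Z_v$ and has non-zero restriction to each $D_i$.
The argument for \eqref{eq_weights}, applied on $D_i$, shows that its weight lies in $\sum_{j\ne i}\bZ\chi_j$. This holds for all $i$, so the weight is zero.
Consequently every rational eigenfunction $u$ has weight $\sum_i\ord_{D_i}(u)\chi_i$.

The same formula holds with the weights $\chi_i'$ attached to $-v$. Applying it to $u=x_1$ gives $\chi_1=\chi_1'$. This is impossible, as $\langle\chi_1,v\rangle>0>\langle\chi_1',v\rangle$. Therefore $r\ge t+1$.

If $X$ is $\bQ$-factorial, numerical relations between the $D_i$ pull back to numerical relations between the boundary components of a log smooth completion of $V$ dominating $X$.
So \eqref{eq_q} gives $\bar q(V)-q(V)\ge r-\rho(X)$. For $t\ge1$ we obtain
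\[
g=a+t\le q(V)+r-1\le\bar q(V)+\rho(X)-1 .
\]
For $t=0$ the inequality follows from $g\le q(V)$.

For sharpness, let $Y\subset(\bP^4)^t$ be a smooth anticanonical hypersurface, with hyperplane bundles $L_1,\dots,L_t$.
Let $X=\bP(\cO_Y\oplus L_1\oplus\dots\oplus L_t)$, and let $D$ be the sum of the $t+1$ coordinate divisors.
Then $K_X+D\sim0$ and $\bG_m^t$ acts faithfully. We have $\rho(X)=t+1$ by the Lefschetz theorem, and $\bar q(V)=0$ by \eqref{eq_q}.

(3) Consider
\[
W\coloneqq\{x_1\cdots x_n=u+u^{-1}\}\subset\bA^n\times\bG_m .
\]
It arises from $\bG_m$ and $Z=\{\pm\sqrt{-1}\}$ by applying Lemma~\ref{lem_modif} $n-1$ times. So $W$ is smooth with $\bar\kappa(W)=0$.
The torus $G=\{\lambda_1\cdots\lambda_n=1\}$ acts by scaling the $x_i$.
Let $\tau(x,u)=(x,u^{-1})$ and $\varepsilon=(-1,-1,1,\dots,1)\in G$.
A fixed point of $\varepsilon\tau$ would have $x_1=0$ and $u=\pm1$, and there is no such point on $W$.
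Hence $V\coloneqq W/\langle\varepsilon\tau\rangle$ is smooth and affine, $\bar\kappa(V)=0$, and $G$ acts faithfully on $V$.
Since $W/\langle\tau\rangle=\bA^n$,
\[
H^*(V,\bQ)=H^*(W,\bQ)^{\varepsilon\tau}=H^*(W,\bQ)^\tau=H^*(\bA^n,\bQ).
\]
Any equivariant log smooth completion of $V$ is as required.
\end{proof}

\section{Proof of Theorem \ref{ThmC}}

We first show that logarithmic $(n-1)$-forms extend in dlt families. Applied to cyclic covers, this extends vector fields away from pluricanonical divisors. We then glue the extensions by making their flows periodic.

\subsection{Extension of logarithmic forms}

Cohomology groups carry Deligne's mixed Hodge structures.

\begin{lemma}\label{lem_hodge}
Let $Z$ be a projective variety of dimension $d$ with rational singularities, and let $\nu\colon\widetilde Z\to Z$ be a projective resolution.
\begin{enumerate}[{\em (1)}]
\item The map $\nu^*$ identifies $F^lH^l(Z)$ with $H^{l,0}(\widetilde Z)$, and it is injective on $F^{l-1}H^l(Z)$.
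\item Let $d\ge2$, and let $Z^\circ$ be a smooth open subset whose complement $\Sigma$ has codimension at least two. Then $F^{d-1}H^d(Z)\to H^d(Z^\circ)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rational singularities are Du Bois \cite{Kovacs99}, so
\[
\operatorname{Gr}_F^0H^l(Z)=H^l(Z,\cO_Z)=\operatorname{Gr}_F^0H^l(\widetilde Z).
\]
By Hodge symmetry, $\nu^*$ is bijective in type $(l,0)$, and $H^l(Z)$ has no part of type $(l-1,0)$. Both assertions follow, since $\Ker\nu^*=W_{l-1}H^l(Z)$.

(2) We may assume that $\nu$ is an isomorphism over $Z^\circ$ and that $\nu^{-1}\Sigma=\bigcup E_i$ is a simple normal crossing divisor.
Let $c$ be in the kernel. By \cite[Corollaire 8.2.8]{Deligne} and strictness, $\nu^*c$ is a sum of Gysin images of classes in $H^{d-2,0}(E_i)$. In particular it has type $(d-1,1)$.

Since $\dim\Sigma\le d-2$, we have $F^{d-1}H^d(\Sigma)=0$. So every class in $\nu^*F^{d-1}H^d(Z)$ restricts to zero on each $E_i$.
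Thus $\nu^*c$ is orthogonal to $\nu^*F^{d-1}H^d(Z)$ for the Hermitian intersection form.
By (1), this space contains $P\coloneqq\nu^*h\cdot H^{d-2,0}(\widetilde Z)$, where $h$ is an ample class on $Z$. It also contains $\nu^*c$.

By the Hodge--Riemann relations, the suitably normalized form on $H^{d-1,1}(\widetilde Z)$ is non-degenerate with positive index $h^{d-2,0}(\widetilde Z)$.
The subspace $P$ is positive definite of that dimension, because $\nu^*h$ is represented by a semi-positive form that is positive on a dense open set.
So $P^\perp$ is negative definite. The class $\nu^*c\in P^\perp$ is isotropic, hence zero. Then $c=0$ by (1).
\end{proof}

\begin{prop}\label{prop_extend}
Let $\pi\colon\cX\to S$ be a projective morphism of relative dimension $n\ge1$ onto a smooth curve, with $X_0$ normal but possibly disconnected.
Let $\cD$ be a reduced divisor with $\bQ$-Cartier components such that $(\cX,\cD+X_0)$ is dlt.
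Let $\cU$ be the open set where $(\cX,\cD)$ is log smooth over $S$. After shrinking $S$ around $0$, the restriction map
\[
H^0\big(\cU,\Omega^{n-1}_{\cU/S}(\log\cD)\big)\to H^0\big(U_0,\Omega_{U_0}^{n-1}(\log D_0)\big)
\]
is surjective.
\end{prop}

\begin{proof}
In this proof, put $p\coloneqq n-1$ and $\cV\coloneqq\cU\setminus\cD$. We may assume that $S$ is affine, that all fibres are dlt pairs, and that each $X_s\setminus U_s$ has codimension at least two in $X_s$.
Reflexive logarithmic forms on an lc pair extend with logarithmic poles to a log resolution \cite[Theorem 1.5]{GKKP11}. Hence
\[
H^0\big(U_s,\Omega^p_{U_s}(\log D_s)\big)=F^pH^p(V_s).
\]
The source of the restriction map is the module of sections of a reflexive coherent sheaf on $\cX$. It is a finite torsion-free $\cO(S)$-module, of rank $\dim F^pH^p(V_s)$ for general $s$.
A section vanishing on $U_0$ is divisible by a local parameter at $0$. So it suffices to prove that
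\begin{equation}\label{eq_semicont}
\dim F^pH^p(V_s)\ge\dim F^pH^p(V_0)\quad\text{for general }s .
\end{equation}

\textsc{Step 1.} We work in the derived category of mixed Hodge modules \cite[\S4]{Saito90}.
For each component $\cD_i$, choose $m_i>0$ with $m_i\cD_i$ Cartier.
Pull back the Thom class of the line bundle $\cO(m_i\cD_i)$ by its canonical section, and divide by $m_i$. This gives a morphism $\bQ_{\cD_i}(-1)[-2]\to\bQ_\cX$. Put
\[
\cK\coloneqq\bigotimes_i\operatorname{Cone}\big(\bQ_{\cD_i}(-1)[-2]\to\bQ_\cX\big).
\]
We have $\cK|_\cV=\bQ_\cV$, which gives a morphism $\cK\to R\jmath_*\bQ_\cV$ for the inclusion $\jmath\colon\cV\to\cX$.
Let $\psi$ be the nearby cycle functor at $0$. Since $\cV$ is smooth over $S$, restriction to $V_0$ factors through morphisms of mixed Hodge structures
\[
\bH^p(X_0,\cK)\to\bH^p(X_0,\psi R\jmath_*\bQ_\cV)\to H^p(V_0).
\]
As $\pi$ is projective, the middle term is the limit mixed Hodge structure of $H^p(V_s)$. Its $F^p$ has the same dimension as $F^pH^p(V_s)$ for general $s$.
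Thus \eqref{eq_semicont} will follow once we show that $F^p\bH^p(X_0,\cK)\to F^pH^p(V_0)$ is surjective.

\textsc{Step 2.} The cohomology sheaves of $\cK|_{X_0}$ give a spectral sequence of mixed Hodge structures
\[
E_2^{i,j}=\bigoplus_{\operatorname{codim}Z=j}H^i(Z)(-j)\ \Longrightarrow\ \bH^{i+j}(X_0,\cK),
\]
where $Z$ runs over the strata of $(X_0,D_0)$.
The differential $d_2$ is a signed sum of the maps $H^i(Z')(-1)\to H^{i+2}(Z)$ defined by the Thom classes, for strata $Z'\subset Z$ of relative codimension one.
Let $Z^\circ\subset Z$ be the open set where $Z$ is smooth and these $Z'$ are smooth and disjoint. Its complement has codimension at least two.
On $Z^\circ$ the maps are the usual Gysin maps, because each $Z'$ has multiplicity one in the corresponding $\cD_i|_Z$.

Over $U_0$, the complex $\cK$ is the derived direct image of $\bQ_{V_0}$. So our spectral sequence maps to the Leray spectral sequence of $V_0\subset U_0$.
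In the latter, the leading term of a non-zero logarithmic $p$-form is given by its residues along the strata of the largest codimension in which some residue is non-zero.
This term is non-zero in $E_\infty$. Indeed, non-zero logarithmic forms have non-zero cohomology classes, and $F^p$ vanishes in total degree $p-1$.

\textsc{Step 3.} Let $0\ne\eta\in F^pH^p(V_0)$, and let $j\le p$ be that largest codimension. For $j=0$ the residue means $\eta$ itself.
Apply the residue theorem for dlt pairs \cite[Theorem 11.7]{GKKP11} repeatedly. It shows that the residue $\eta_Z$ along any stratum $Z$ is a reflexive form with logarithmic poles along the smaller strata and no other poles.
So if $Z'$ has codimension $j$, then $\eta_{Z'}$ has no poles, and it extends holomorphically to a resolution \cite[Theorem 1.4]{GKKP11}.
By Lemma~\ref{lem_hodge}(1), these residues define a class $\alpha\in F^pE_2^{p-j,j}$, of Hodge type $(p,j)$.

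We claim that all differentials vanish on $\alpha$. We may assume $j\ge1$.
Let $Z$ be a stratum of codimension $j-1$, so of dimension $d=p-j+2$.
The $Z$-component of $d_2\alpha$ lies in $F^{d-1}H^d(Z)$.
It vanishes on $Z^\circ$ by the Gysin sequence, since the $\pm\eta_{Z'}$ are the residues of the closed form $\eta_Z$.
By Lemma~\ref{lem_hodge}(2), $d_2\alpha=0$.
For $r\ge3$ the target of $d_r$ has weights at most $p+j-r+2<p+j$, so $d_r\alpha=0$. This proves the claim.

Hence $\alpha$ is the leading term of a class in $F^p\bH^p(X_0,\cK)$. Let $\eta'$ be its restriction to $V_0$.
By Step 2, $\eta-\eta'$ has zero residues in codimension at least $j$. Induction on $j$ gives the required surjectivity.
\end{proof}

\subsection{Extension of vector fields}

\begin{lemma}\label{lem_invariant}
Let $(X,D)$ be dlt with $L\coloneqq K_X+D$ semi-ample. Put $G\coloneqq\Aut^0(X,D)$ and $\Theta\coloneqq\Theta_X(-\log D)$.
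Let $f\colon X\to\bP^N$ be a morphism defined by sections $\sigma_0,\dots,\sigma_N$ of a Cartier multiple $mL$.
Then $f$ is $G$-invariant. Moreover, for every open set $W\subset\bP^N$, all holomorphic sections of $\Theta$ on $f^{-1}W$ are $G$-invariant.
\end{lemma}

\begin{proof}
We first show that $G$ acts trivially on $H^0(X,\cO(emL))$ and $H^0(X,\Theta(emL))$ for all $e$.
A linear quotient of $G$ is the image of $T_G$, so it is enough to consider a $T_G$-eigensection, of weight $\chi$ say.
Take $v$ and $Z_v$ as in Lemma~\ref{lem_source}.
At the generic point of $Z_v$, the bundle $\Omega^1_X(\log D)|_{Z_v}$ is spanned by $\Omega^1_{Z_v}$ and the $d\log x_i$. So $T_G$ acts trivially on the fibres of both sheaves there.
Taking initial forms as in \eqref{eq_weights} gives $\langle\chi,v\rangle\ge0$. This holds for all primitive $v$ outside finitely many hyperplanes, so $\chi=0$.

In particular $f$ is invariant. For $e\gg0$, the sheaf $f_*\Theta$ is generated on the $i$-th standard affine chart by the invariant sections $\theta/\sigma_i^e$, with $\theta\in H^0(X,\Theta(emL))$.
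By relative GAGA, these sections also generate the analytic direct image. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(1)]
We shrink $S$ around $0$ as needed. So we may assume that $S$ is affine, $K_S\sim0$ and $\cD$ is flat over $S$. Let $z$ be a local parameter at $0$, and put $L\coloneqq K_{\cX/S}+\cD$.
By adjunction $(X_0,D_0)$ is dlt and $K_{X_0}+D_0=L|_{X_0}$. Thus $G\coloneqq\Aut^0(X_0,D_0)$ is semi-abelian.
The kernel $\Lambda$ of $\exp\colon\Lie G\to G$ spans $\Lie G$ over $\bC$. Fix $\xi\in\Lambda$.

\textsc{Step 1:} local extensions.
Choose $m\ge2$ such that $mL$ is Cartier and free. Take general sections $\sigma_0,\dots,\sigma_N$ without common zeros, and let $\cH_i$ be their zero divisors. Each $(\cX,\cD+\cH_i+X_0)$ is dlt.

Fix $i$, and let $\cY=\operatorname{Spec}_\cX\bigoplus_{l=0}^{m-1}\cO(-lL)$ be the cyclic cover defined by $\sigma_i$.
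With the reduced preimage of $\cD+\cH_i+X_0$ as boundary, this cover is crepant, and it is log smooth over the log smooth locus. So it is dlt by \cite[Proposition 5.20]{KM98}.
For a component $B$ of $\cD+X_0$, the pair $(\cX,B+(1-\frac1m)\cH_i)$ is plt, and so is $(\cX,\cH_i)$. Their crepant pullbacks are plt as well.
Hence the reduced preimage of each component of $\cD+\cH_i+X_0$ is normal. Its components are disjoint, and therefore $\bQ$-Cartier.
So Proposition~\ref{prop_extend} applies to each connected component of $\cY$.

Over the log smooth locus, one $\mu_m$-eigensheaf of the direct image of the relative logarithmic $(n-1)$-forms of $\cY$ is
\[
\Omega^{n-1}_{\cX/S}(\log(\cD+\cH_i))\otimes\cO(-L).
\]
It contains $\Omega^{n-1}_{\cX/S}(\log\cD)\otimes\cO(-L)=\Theta_{\cX/S}(-\log\cD)$, with equality outside $\cH_i$.
The restriction map of Proposition~\ref{prop_extend} is surjective on each eigenspace.
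Using normality, we conclude that $\xi$ extends to an $\cO_S$-linear derivation $\xi_i$ of $\cO_{\cX\setminus\cH_i}$ that preserves the ideal of $\cD$.

\textsc{Step 2:} gluing.
Fix $l\ge1$, and regard $\cX_l\coloneqq\{z^{l+1}=0\}$ as a complex space.
By Lemma~\ref{lem_invariant}, $X_0\setminus\cH_i$ is $G$-stable, so $\xi$ is complete on it. Then $\xi_i$ is complete on the thickening $\cX_l\setminus\cH_i$.
Its time-one map $\Phi_i$ is the identity modulo $z$, because $\xi\in\Lambda$.
So $\Phi_i$ is a unipotent automorphism of the structure sheaf.
Its logarithm is a holomorphic derivation that vanishes modulo $z$, commutes with $\xi_i$, and preserves the ideal of $\cD$. Therefore
\[
\xi_i'\coloneqq\xi_i-\log\Phi_i
\]
is an extension of $\xi$ whose time-one map is the identity.

Suppose that $\xi_i'-\xi_j'\equiv z^e\delta\pmod{z^{e+1}}$, where $1\le e\le l$ and $\delta$ is a holomorphic section of $\Theta_{X_0}(-\log D_0)$ on $X_0\setminus(\cH_i\cup\cH_j)$.
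By Lemma~\ref{lem_invariant}, $\delta$ commutes with the flow of $\xi$.
So modulo $z^{e+1}$ the two time-one maps, as operators on functions, differ by
\[
z^e\int_0^1\exp((1-\tau)\xi)\,\delta\,\exp(\tau\xi)\,d\tau=z^e\delta .
\]
Both maps are the identity, so $\delta=0$.
By induction on $e$, the $\xi_i'$ glue to a derivation on $\cX_l$. It is algebraic by GAGA.

\textsc{Step 3:} conclusion.
Let $Q$ be the conormal sheaf of the unit section of the group scheme $\Aut_S(\cX,\cD)$.
For an $\cO_S$-algebra $R$, the module $\operatorname{Hom}(Q,R)$ consists of the $R$-linear derivations of $\cO_{\cX_R}$ preserving the ideal of $\cD_R$.
Since $\Lambda$ spans $\Lie G$, Step 2 shows that $\operatorname{Hom}(Q,\cO_S/(z))=\Lie G$, and that every element of this space lifts to $\operatorname{Hom}(Q,\cO_S/(z^{l+1}))$ for all $l$.
Hence $Q$ has no torsion at $0$. It is therefore locally free of rank $\dim G$ near $0$, and this rank is $\dim\Aut^0(X_s,D_s)$ for all nearby $s$.
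\end{proof}

\subsection{Minimal models in families}

We use two results of Hacon, McKernan and Xu \cite[Theorem 1.2 and Corollary 1.4]{HMX18}.
Let $(\cX,\Delta)$ be projective and log smooth over $S$, with $\Delta$ a rational boundary, and suppose that one fibre has a good minimal model.
First, every fibre has one, and $(\cX,\Delta)$ has one over $S$.
Second, sufficiently divisible log pluricanonical sections extend from fibres locally over $S$, and the ample model over $S$ restricts to the ample model of each fibre.

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
Run a $(K_\cX+\cD)$-minimal model program over $S$ with scaling of an ample divisor $A$.
By the first result and \cite[Corollary 2.9]{HX13}, it ends with a $\bQ$-factorial good minimal model $\phi\colon(\cX,\cD)\dashrightarrow(\cX',\cD')$.
Fix $s\in S$. This is also a $(K_\cX+\cD+X_s)$-program, so $(\cX',\cD'+X_s')$ is dlt and $X'_s$ is integral.
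By (1), it suffices to show that $\phi_s\colon(X_s,D_s)\dashrightarrow(X_s',D_s')$ is a $(K_{X_s}+D_s)$-negative birational contraction.

Let $H$ be the strict transform of an ample divisor on $\cX'$. For rational $0<\delta\ll\epsilon\ll1$, the divisor $B=\epsilon A+\delta H$ is ample over $S$.
Moreover each step of the program is $(K_\cX+\cD+B)$-negative, and $\phi_*(K_\cX+\cD+B)$ is ample over $S$.
After shrinking $S$ around $s$, we can write $\cD+B\sim_\bQ\Delta$, with $(\cX,\Delta)$ klt and log smooth over $S$.
Then $\phi$ is the ample model of $(\cX,\Delta)$. The fibre $(X_s,\Delta_s)$ is of log general type, so it has a good minimal model \cite{BCHM10}.

On a common resolution, with morphisms $\mu$ to $\cX$ and $\nu$ to $\cX'$, write
\[
\mu^*(K_\cX+\cD)=\nu^*(K_{\cX'}+\cD')+R,\qquad
\mu^*(K_\cX+\Delta)=\nu^*(K_{\cX'}+\phi_*\Delta)+R^\Delta .
\]
By \cite[Lemma 3.38]{KM98}, $R$ and $R^\Delta$ are effective with the same support, namely the preimage of the locus where the program is not an isomorphism.
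This support does not contain the strict transform $W$ of $X_s$, which we may take to be smooth.

By the second result, $\phi_s$ is the log canonical model of $(X_s,\Delta_s)$, and $R^\Delta|_W$ is the asymptotic fixed part of the pullback of $K_{X_s}+\Delta_s$.
So $\phi_s$ is a birational contraction, and $R^\Delta|_W$ is exceptional over $X_s'$.
Then $R|_W$ is exceptional over $X_s'$ as well, and its support contains every divisor contracted by $\phi_s$.
Restricting the first equality to $W$ shows that $D_s'=\phi_{s*}D_s$ and that $\phi_s$ is $(K_{X_s}+D_s)$-negative.
\end{proof}

\end{document}
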